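\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\J}{\mathbf{J}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\rr}{\mathbf{r}'}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RE}{\operatorname{Re}}

\title{Structural conditions for instability and Hopf bifurcations\\ in chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

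\begin{abstract}
Vassena and Stadler conjectured that a reaction network with parameter-rich kinetics admits an unstable equilibrium if and only if it contains a $D$-unstable core, that is, if and only if a single Child Selection accounts for the instability. We prove that this is true up to rank three and false in every higher rank, already for bimolecular networks without catalysts. We then show that two Child Selections always suffice, and we obtain a necessary and sufficient condition for instability in terms of stoichiometric minors. A minimal source of instability that is not a core is a union of paths in the species--reaction graph. It involves at most $2M-3$ reactivities for $M$ species, and this bound is attained for every $M\ge4$. For fully open networks, pairs of Child Selections also characterize Hopf bifurcations. Examples include a four-species oscillator without cores and a mass-action variant.
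\end{abstract}

\section{Introduction}

A chemical system can only leave an equilibrium spontaneously, to switch or to oscillate, if that equilibrium is unstable. Reaction rates are rarely known, and so there is a long tradition of locating the causes of instability in the network itself. See Clarke \cite{Cla80} and Mincheva and Roussel \cite{MR07} for mass action. For general kinetics, Angeli, Banaji and Pantea \cite{ABP14} gave conditions that exclude Hopf bifurcations, and Fiedler \cite{Fie21} gave conditions that produce them.

A \emph{Child Selection} \cite{BF18} assigns to some species, injectively, reactions in which they are reactants. It singles out a square submatrix of the stoichiometric matrix. Vassena and Stadler \cite{VS24} showed that a network admits an unstable equilibrium as soon as one such submatrix becomes unstable after a positive rescaling of its columns. They called the minimal submatrices with this property \emph{$D$-unstable cores}, and they conjectured that every instability is due to one of them. Blokhuis, Stadler and Vassena \cite{BSV25} developed the same point of view into sufficient conditions for periodic orbits, based on \emph{oscillatory cores}. Each of these cores again consists of one Child Selection. To our knowledge the conjecture has remained open, and no other structural condition has been shown to be both necessary and sufficient. Our question is therefore:
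\begin{center}
\emph{Which parts of a network must be inspected\\ to decide whether it admits an unstable equilibrium?}
\end{center}

We take our method from Vassena's analysis of saddle-node bifurcations \cite{V23}. There, the first derivatives of the reaction rates are treated as independent symbols, and the Jacobian determinant is expanded along Child Selections. An $\varepsilon$-rescaling of the symbols then isolates the monomials of \emph{two} Child Selections, which span an edge of the Newton polytope. Higher derivatives are chosen afterwards, to meet the nonlinear conditions. We apply this scheme to the whole characteristic polynomial. Two Child Selections $\J_1,\J_2$ now span a cube of Child Selections, and the rescaling isolates the corresponding terms. We call their sum the \emph{pair polynomial} $\chi_{\J_1\J_2}(\lambda;t)$. Its coefficients are minors of the stoichiometric matrix, and it depends on at most $M$ positive parameters $t$, where $M$ is the number of species. Our first result is that nothing else needs to be inspected.

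\begin{thm*}
A network admits instability if and only if there are two disjoint Child Selections $\J_1,\J_2$ and $t>0$ such that $\chi_{\J_1\J_2}(\,\cdot\,;t)$ is nonzero and has a root with positive real part.
\end{thm*}

The conjecture says that one can always take $\J_1$ empty. Our second result decides when this is so.

\begin{thm*}
The conjecture of Vassena and Stadler holds for all networks of rank at most three. For every $M\ge4$ it fails for a bimolecular network with $M$ species and rank $M$.
\end{thm*}

The smallest of these counterexamples is
\begin{equation}\label{small}
\longrightarrow A\longrightarrow B+X,\qquad B\longrightarrow C,\qquad A+C\rightleftharpoons X\longrightarrow .
\end{equation}
In the larger ones, all species but three need two children at once. We prove that this is the largest possible number. Finally, for fully open networks we characterize Hopf bifurcations by pairs of Child Selections. In particular, stable oscillations occur in networks that contain neither a $D$-unstable core nor an oscillatory core.

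Besides \cite{V23}, we borrow one idea from robust control. Lemma \ref{edge} below is a form of the edge theorem of Bartlett, Hollot and Huang \cite{BHH88}. Related reductions to low-dimensional faces are known for polytopes of matrices \cite{CD89} and for interval polynomial matrices \cite{KM91}.

Section \ref{setting} fixes the setting, and Section \ref{CS} defines pairs of Child Selections. Section \ref{main} states the main results. Sections \ref{leading}, \ref{positive} and \ref{imaginary} present the steps that lead to them: the rescaling, the reduction to pairs, and the unfolding of the Hopf bifurcation. Section \ref{examples} contains the counterexamples and Section \ref{discussion} the discussion. The proofs are collected in Section \ref{proofs}.

\section{Setting}\label{setting}

A network $\Gam$ consists of a set $\mathbf M$ of $M$ species and a finite set $\mathbf E$ of reactions
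\[
j:\quad \sum_{m\in\mathbf M}s^j_m\,m\;\longrightarrow\;\sum_{m\in\mathbf M}\tilde s^j_m\,m,\qquad s^j_m,\tilde s^j_m\ge0 .
\]
The species $m$ is a \emph{reactant} of $j$ if $s^j_m>0$. A reversible reaction counts as two reactions. The stoichiometric matrix is $S_{mj}:=\tilde s^j_m-s^j_m$, and its rank $\rho$ is the \emph{rank} of the network. The network is \emph{consistent} if $S$ has a positive kernel vector. It is \emph{fully open} if it contains the inflow $\to m$ and the outflow $m\to$ of every species. Fully open networks are consistent.

The concentrations $x>0$ satisfy
\begin{equation}\label{ode}
\dot x=g(x):=Sf(x).
\end{equation}
As in \cite{V23}, the rates are \emph{monotone chemical functions}: $f_j$ is smooth and positive, depends only on the reactants of $j$, and has a positive partial derivative with respect to each of them. Inflow rates are constant.

The \emph{reactant graph} has the vertex set $\mathbf M\cup\mathbf E$, with an edge $jm$ whenever $m$ is a reactant of $j$. To each edge we attach a \emph{reactivity} $r'_{jm}$, which stands for $\partial f_j/\partial x_m$ at an equilibrium. For a vector $\rr\ge0$ of reactivities, let $R$ be the matrix with entries $R_{jm}=r'_{jm}$ on the edges and zero elsewhere. The symbolic Jacobian and its characteristic polynomial are
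\[
G(\rr):=SR,\qquad \chi(\lambda;\rr):=\det\bigl(\lambda\,\mathrm{Id}-G(\rr)\bigr).
\]
We write $\HH:=\{\lambda\in\mathbb C:\RE\lambda>0\}$. A matrix, or a polynomial that is not identically zero, is \emph{unstable} if it has an eigenvalue, respectively a root, in $\HH$.

\begin{definition}
The network \emph{admits instability} if $G(\rr)$ is unstable for some $\rr>0$. A set $\U$ of edges is \emph{unstable} if $G(\rr)$ is unstable for some $\rr\ge0$ that vanishes outside $\U$. A \emph{minimal unstable set} is an unstable set without unstable proper subsets.
\end{definition}

Instability of a matrix is an open condition. Hence a network admits instability if and only if it has an unstable set.

For a consistent network, every $\rr>0$ occurs at a positive equilibrium of \eqref{ode}. Kinetic classes with this property are called \emph{parameter-rich}, and Michaelis--Menten kinetics is one of them \cite{V23,VS24}. So for any such class, a consistent network admits instability exactly when it has a linearly unstable positive equilibrium for some choice of parameters.

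We say that $\Gam$ \emph{admits a Hopf bifurcation} if there is a smooth family $f(x,\mu)$ of monotone chemical functions with a positive equilibrium at $\mu=\mu^*$ such that:
\begin{enumerate}
\item[(H1)] the Jacobian has simple eigenvalues $\pm i\omega$, $\omega>0$, and no other eigenvalue on the imaginary axis;
\item[(H2)] these eigenvalues cross the axis with nonzero speed as $\mu$ varies;
\item[(H3)] the first Lyapunov coefficient $\ell_1$ is nonzero.
\end{enumerate}
Conditions (H1) and (H2) give periodic orbits for parameters arbitrarily close to $\mu^*$. We call the bifurcation \emph{stable} if $\ell_1<0$ and all other eigenvalues have negative real part. The periodic orbits are then asymptotically stable. See \cite[Chapters 3 and 5]{Kuz04}.

\section{Child Selections and pairs of Child Selections}\label{CS}

\begin{definition}[Child Selections \cite{BF18,VS24}]
A \emph{Child Selection} $\J$ is a matching of the reactant graph, that is, a possibly empty set of edges no two of which share a vertex. If $jm\in\J$, we write $j=\J(m)$ and call $j$ the child of $m$. The matrix $S[\J]$ has the entries $S_{m\J(n)}$, where $m$ and $n$ run through the species that have a child.
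\end{definition}

We set
\[
\alpha_\J:=\det(-S[\J]),\qquad \alpha_\emptyset:=1,\qquad \rr[\J]:=\prod_{jm\in\J}r'_{jm}.
\]
Thus $\alpha_\J$ is the behavior coefficient of \cite{V23}, multiplied by $(-1)^{|\J|}$. We call $\J$ \emph{bad} if $\alpha_\J<0$. Expanding each principal minor of $-SR$ multilinearly in its columns gives the known formula \cite{VS24}
\begin{equation}\label{expansion}
\chi(\lambda;\rr)=\sum_\J\alpha_\J\;\rr[\J]\;\lambda^{M-|\J|}.
\end{equation}
Choices that use a reaction twice produce two equal columns and do not contribute.

Suppose that $\rr$ is positive on $\J$ and zero elsewhere. Then the nonzero eigenvalues of $G(\rr)$ are those of $S[\J]D$, where $D=\operatorname{diag}(r'_{\J(m)m})$. So $\J$ is an unstable set if and only if $S[\J]$ is \emph{$D$-unstable}, which means that $S[\J]D$ is unstable for some positive diagonal matrix $D$. The \emph{$D$-unstable cores} of \cite{VS24} are therefore the minimal unstable sets that are Child Selections. A bad Child Selection is an unstable set, since $S[\J]$ then has a positive eigenvalue.

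\begin{conjecture}[Vassena and Stadler \cite{VS24}]\label{conj}
A network admits instability if and only if it has a $D$-unstable core.
\end{conjecture}

By a \emph{pair} we mean two Child Selections $\J_1,\J_2$ without a common edge. The connected components $\K_1,\dots,\K_n$ of $\J_1\cup\J_2$ are paths and cycles whose edges alternate between $\J_1$ and $\J_2$. Each contains a species, so $n\le M$. For $I\subseteq\{1,\dots,n\}$, let $\J_I$ be the Child Selection that agrees with $\J_2$ on the components $\K_i$ with $i\in I$, and with $\J_1$ on the others.

\begin{definition}[Unstable pairs]
The \emph{pair polynomial} of $\J_1,\J_2$ is
\begin{equation}\label{pairpoly}
\chi_{\J_1\J_2}(\lambda;t):=\sum_{I\subseteq\{1,\dots,n\}}\alpha_{\J_I}\Bigl(\prod_{i\in I}t_i\Bigr)\lambda^{M-|\J_I|}.
\end{equation}
The pair is \emph{unstable} if $\chi_{\J_1\J_2}(\,\cdot\,;t)$ is unstable for some $t\in\mathbb R^n_{>0}$.
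\end{definition}

\begin{remark}\label{single}
For $\J_1=\emptyset$, the polynomial \eqref{pairpoly} is the characteristic polynomial of $S[\J_2]\operatorname{diag}(t)$, times a power of $\lambda$. Hence $(\emptyset,\J)$ is an unstable pair if and only if $S[\J]$ is $D$-unstable. In general, \eqref{pairpoly} involves only the species and reactions of the pair, up to a power of $\lambda$. An unstable pair therefore stays unstable when species and reactions are added to the network.
\end{remark}

\section{Main results}\label{main}

We begin with the characterization of instability.

\begin{theorem}\label{thm:pair}
A network admits instability if and only if it has an unstable pair of Child Selections. More precisely, the union of an unstable pair is an unstable set, and every minimal unstable set is the union of an unstable pair.
\end{theorem}

The next theorem describes the sources of instability that are not cores.

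\begin{theorem}\label{thm:shape}
Let $\U$ be a minimal unstable set of a network of rank $\rho$, and assume that $\U$ is not a Child Selection. Then:
\begin{enumerate}
\item $\U$ is a union of vertex-disjoint paths, at least three of which have an odd number of edges;
\item at most $\rho-3$ species, and at most $\rho-3$ reactions, lie on two edges of $\U$;
\item $\rho\ge4$ and $|\U|\le M+\rho-3\le 2M-3$.
\end{enumerate}
In particular, Conjecture \ref{conj} holds for all networks of rank at most three.
\end{theorem}

The bounds on the species and on $|\U|$ are attained in every rank, by networks of a very simple kind.

\begin{theorem}\label{thm:sharp}
For every $M\ge4$ there is a consistent network with $M$ species and rank $M$ such that:
\begin{enumerate}
\item each reaction has at most two reactants and at most two products, all stoichiometric coefficients are $0$ or $1$, and no species occurs on both sides of a reaction;
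\item there is exactly one minimal unstable set. It has $2M-3$ edges, and $M-3$ species lie on two of them.
\end{enumerate}
This network admits instability and has no $D$-unstable core. In particular, Conjecture \ref{conj} is false in every rank $\rho\ge4$.
\end{theorem}

For fully open networks we can pass from eigenvalues to periodic orbits.

\begin{theorem}\label{thm:hopf}
Let $\Gam$ be fully open.
\begin{enumerate}
\item $\Gam$ admits a Hopf bifurcation if and only if there are a pair $\J_1,\J_2$ and a vector $\rr\ge0$, vanishing outside $\J_1\cup\J_2$, such that $G(\rr)$ has a nonreal eigenvalue in $\HH$.
\item If $\Gam$ has no bad Child Selection, then the following are equivalent: $\Gam$ admits a Hopf bifurcation; $\Gam$ admits a stable Hopf bifurcation; $\Gam$ has an unstable pair.
\end{enumerate}
\end{theorem}

The oscillatory cores of \cite{BSV25} require an invertible matrix $S[\J]$ for which the inertia of $S[\J]D$ varies with the positive diagonal matrix $D$. They are not necessary either.

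\begin{corollary}\label{cor:osc}
Add all inflows and outflows to a network of Theorem \ref{thm:sharp}. The resulting network has an asymptotically stable periodic orbit for suitable monotone chemical functions. Yet, for every Child Selection $\J$ and every positive diagonal $D$, all nonzero eigenvalues of $S[\J]D$ have negative real part. So there is no $D$-unstable core and no oscillatory core.
\end{corollary}

\section{Leading terms}\label{leading}

The rescaling in \cite{V23} makes some reactivities small. Here we also need to make some species and reactions infinitely fast. For a set $\W\subseteq\mathbf M\cup\mathbf E$ of vertices, put
\begin{equation}\label{chiW}
\chi_\W(\lambda;\rr):=\sum_{\J\text{ covers }\W}\alpha_\J\;\rr[\J]\;\lambda^{M-|\J|},
\end{equation}
where $\J$ \emph{covers} $\W$ if every vertex of $\W$ lies on an edge of $\J$. Note that $\chi_\emptyset=\chi$.

\begin{lemma}\label{rescale}
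Let $\rr\ge0$. If $\chi_\W(\,\cdot\,;\rr)$ is unstable for some $\W$, then the support of $\rr$ is an unstable set.
\end{lemma}

Pair polynomials are of the form \eqref{chiW}.

\begin{lemma}\label{cube}
Let $\J_1,\J_2$ be a pair, and let $\W$ be the set of vertices that lie on two edges of $\J_1\cup\J_2$. If $\rr\ge0$ has support $\J_1\cup\J_2$, then
\[
\chi_\W(\lambda;\rr)=\rr[\J_1]\;\chi_{\J_1\J_2}(\lambda;t),\qquad t_i=\frac{\rr[\J_2\cap\K_i]}{\rr[\J_1\cap\K_i]} .
\]
Every $t>0$ arises from some such $\rr$.
\end{lemma}

The two lemmas show that an unstable pair is sufficient for instability. Geometrically, the exponents in \eqref{expansion} are vertices of the matching polytope of the reactant graph. The $\J_I$ are the vertices of the smallest face containing $\J_1$ and $\J_2$, and this face is a cube; compare \cite{Chv75}. The proofs do not use this picture.

\section{Eigenvalues with positive real part}\label{positive}

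We turn to necessity. A bad Child Selection already contains a core, so the case of interest is the one in which all coefficients in \eqref{expansion} are nonnegative. There we can use the following version of the edge theorem \cite{BHH88}.

\begin{lemma}\label{edge}
Let $P_1,\dots,P_N$ be polynomials with nonnegative coefficients whose sum is unstable. Then some combination $\sum_i y_iP_i$ is unstable in which all $y_i\ge0$ and at most two $y_i$ are nonzero.
\end{lemma}

At any vertex of the reactant graph, a Child Selection either uses one of the incident edges or uses none. We sort the terms of $\chi_\W$ according to these options. Lemma \ref{edge} says that two options are enough. If one of them is to use no edge, the vertex keeps at most one reactivity, as Conjecture \ref{conj} predicts. Otherwise the vertex keeps two reactivities and can be made infinitely fast. Repeating this at every vertex gives the central step.

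\begin{lemma}\label{two}
Let $\U$ be a minimal unstable set that contains no bad Child Selection. Then every vertex lies on at most two edges of $\U$. If $\W$ is the set of vertices that lie on exactly two, then $\chi_\W(\,\cdot\,;\rr)$ is unstable for some $\rr\ge0$ with support $\U$.
\end{lemma}

\section{Purely imaginary eigenvalues and nonlinear unfolding}\label{imaginary}

A prescribed eigenvalue can always be produced by a pair, whether or not there are bad Child Selections. This is an instance of Carath\'eodory's theorem for cones in the plane.

\begin{lemma}\label{cara}
If $\lambda_0\in\mathbb C$ is an eigenvalue of $G(\rr)$ for some $\rr\ge0$, then it is an eigenvalue of $G(\tilde{\mathbf r}')$ for some $\tilde{\mathbf r}'\ge0$ whose support is the union of a pair.
\end{lemma}

In a fully open network the dilution rate translates the whole spectrum, and we use it as the bifurcation parameter. Following \cite{V23}, we treat the higher derivatives of the rates as free once the linear conditions are met. One third derivative is enough for (H3).

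\begin{lemma}\label{unfold}
Let $\Gam$ be fully open, and let $G(\rr)$ have a nonreal eigenvalue in $\HH$ for some $\rr\ge0$. Then $\Gam$ admits a Hopf bifurcation. If $\Gam$ has no bad Child Selection, then it admits a stable one.
\end{lemma}

\section{Examples}\label{examples}

\subsection{Example I: Four species}\label{ex1}

We label the edges of the network \eqref{small} by their reactivities:
\[
\longrightarrow A,\qquad A\xrightarrow{\;a\;}B+X,\qquad B\xrightarrow{\;b\;}C,\qquad A+C\xrightarrow{\;d,\,c\;}X,\qquad X\xrightarrow{\;q\;}A+C,\qquad X\xrightarrow{\;p\;} .
\]
In the binding reaction, $d$ belongs to $A$ and $c$ belongs to $C$. The characteristic polynomial is
\begin{equation}\label{chi4}
\chi=(\lambda+b)\Bigl[(\lambda+p)\bigl((\lambda+a)(\lambda+c)+d\lambda\bigr)+q\lambda^2\Bigr]+abc\,(\lambda+p).
\end{equation}

A Child Selection contains at most one of $p$ and $q$. If $pq=0$, then $\chi$ is the product of $\lambda+p$ and the cubic
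\[
(\lambda+b)(\lambda^2+\sigma\lambda+ac)+abc,\qquad \sigma:=a+c+d+q .
\]
This cubic is not unstable. This is clear if $abc=0$. Otherwise it follows from the Routh--Hurwitz criterion, because $\sigma^2\ge4ac$ gives $(\sigma+b)(ac+\sigma b)>2abc$. So the network has no $D$-unstable core.

Now take the pair $\J_1=\{p\}$, $\J_2=\{a,b,c,q\}$. With $t=(a,b,c,\kappa)$ and $\kappa=q/p$, its pair polynomial is
\[
(\lambda+a)(\lambda+b)(\lambda+c)+abc+\kappa\,\lambda^2(\lambda+b).
\]
For $a=c=1$, $b=1/10$ and $\kappa=99$, this equals
\begin{equation}\label{cubic}
100\lambda^3+12\lambda^2+\tfrac65\lambda+\tfrac15 .
\end{equation}
Since $12\cdot\frac65<100\cdot\frac15$, the cubic \eqref{cubic} has two roots in $\HH$. Thus the pair is unstable.

The mechanism is as follows. The complex $X$ is short-lived, and it dissociates much more often than it decays. The ratio $\kappa$ of these two fates increases the coefficient of $\lambda^2$ in the block of $A$ and $C$, which makes that block resonant. The weak negative feedback through $B$ then excites the resonance. No Child Selection sees this, because a Child Selection allows $X$ only one fate.

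\subsection{Example II: Reversible chains}\label{ex2}

For $k\ge1$, let $\Gam_k$ be the network
\[
\longrightarrow A,\qquad A\xrightarrow{\;a\;}B+X_k,\qquad B\xrightarrow{\;b\;}C,
\]
\[
A+C\;\underset{q_1}{\overset{d,\,c}{\rightleftharpoons}}\;X_1\;\underset{q_2}{\overset{p_1}{\rightleftharpoons}}\;X_2\;\underset{q_3}{\overset{p_2}{\rightleftharpoons}}\;\cdots\;\underset{q_k}{\overset{p_{k-1}}{\rightleftharpoons}}\;X_k\xrightarrow{\;p_k\;} .
\]
It has $M=k+3$ species, and $\Gam_1$ is Example I. The reactivity $p_i$ moves $X_i$ to the right, and $q_i$ moves it to the left. Let
\[
\U_k:=\{a,b,c,\;p_1,\dots,p_k,\;q_1,\dots,q_k\}.
\]
This set consists of all edges except $d$, and it has $2k+3=2M-3$ elements.

\begin{proposition}\label{chain}
Consider the network $\Gam_k$.
\begin{enumerate}
\item If $\rr\ge0$ vanishes on at least one edge of $\U_k$, then all nonzero eigenvalues of $G(\rr)$ have negative real part.
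\item The set $\U_k$ is unstable.
\end{enumerate}
\end{proposition}

So the instability disappears when any single one of the $2k$ steps $p_i,q_i$ is removed. In every unstable pair, both Child Selections assign a child to each of $X_1,\dots,X_k$, and these children differ.

\subsection{Example III: Mass action}\label{ex3}

In Example I, replace $A\to B+X$ by
\[
196\,A\longrightarrow195\,A+B+X .
\]
This changes neither $S$ nor the reactant graph, so there is still no $D$-unstable core. We now use mass action kinetics.

For $b>0$, choose the rate constants so that the six reactions, in the order of Example I, have the rates $2,1,1,196,195,2$ at $(x_A,x_B,x_C,x_X)=(196,1/b,196,1)$. This point is an equilibrium. The rate constant of $B\to C$ is $b$, and the other rate constants do not depend on $b$. The reactivities are $a=c=d=1$, $p=2$ and $q=195$, so \eqref{chi4} becomes
\[
\lambda^4+c_1\lambda^3+c_2\lambda^2+c_3\lambda+c_4,\qquad (c_1,c_2,c_3,c_4)=(200+b,\;7+200b,\;2+8b,\;4b).
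\]

The Hurwitz determinant $H(b):=c_1c_2c_3-c_3^2-c_1^2c_4$ is a cubic in $b$ with positive leading coefficient. We have $H(0)=2796$ and $H(1/10)=-896.284$. Hence $H$ has one negative and two positive zeros, all simple. At a positive zero,
\[
\chi=(\lambda^2+c_3/c_1)(\lambda^2+c_1\lambda+c_1c_4/c_3),
\]
which gives (H1). By Orlando's formula \cite[Chapter XV]{Gan59}, $H=\prod_{i<l}(\lambda_i+\lambda_l)$, where the $\lambda_i$ are the eigenvalues. The simplicity of the zero therefore gives (H2). So this mass-action system has unstable equilibria and periodic orbits, although it has no core.

\section{Discussion}\label{discussion}

The results on instability can be summarized in three lines.
\begin{center}
\fbox{\parbox{0.86\textwidth}{\centering
The network has a $D$-unstable core.\\[3pt]
$\Downarrow$\quad{\small(the converse holds in rank $\le3$ and fails in every rank $\ge4$)}\\[3pt]
The network has an unstable pair of Child Selections.\\[3pt]
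$\Updownarrow$\\[3pt]
The network admits instability.}}
\end{center}

In \cite{V23}, two Child Selections are needed because a determinant must change sign. For instability, a change of sign is already detected by one bad Child Selection. The second Child Selection enters here for another reason: a complex eigenvalue imposes two real conditions, and a fast species can contribute to them through the ratio in which it splits between two reactions. Example II shows that such splittings cannot be confined to a bounded number of species. A search for unstable motifs that enumerates only cores will miss these instabilities.

We point out what we have not proved. Theorem \ref{thm:pair} reduces instability to finitely many explicit polynomials, but deciding whether a given pair is unstable still contains the classical problem of $D$-instability, by Remark \ref{single}. Theorem \ref{thm:hopf} concerns fully open networks, and its proof uses the outflows. The paths in our examples have one or two edges, and we do not know which longer paths occur in minimal unstable sets. Finally, mass action ties the reactivities to the equilibrium rates, and this can exclude Hopf bifurcations that parameter-rich kinetics allows, as in the dual futile cycle \cite{V26}. An unstable pair remains necessary for linear instability under mass action, but we do not claim that it is sufficient. Example III uses a reaction of high order, and we leave open whether a bimolecular mass-action system can be unstable without a $D$-unstable core.

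\section{Proofs}\label{proofs}

\noindent\textbf{Proofs of Section \ref{leading}}

\begin{proof}[Proof of Lemma \ref{rescale}]
For $\varepsilon>0$, multiply the reactivity of each edge by $\varepsilon^{-1}$ once for each of its endpoints in $\W$. The new vector $\rr_\varepsilon$ has the same support as $\rr$. The monomial $\rr[\J]$ is multiplied by $\varepsilon^{-l}$, where $l$ is the number of vertices of $\W$ on edges of $\J$. By \eqref{expansion},
\[
\varepsilon^{|\W|}\chi(\lambda;\rr_\varepsilon)=\chi_\W(\lambda;\rr)+O(\varepsilon)
\]
coefficientwise. The limit is not identically zero and has a root in the open set $\HH$. By Hurwitz's theorem, $\chi(\,\cdot\,;\rr_\varepsilon)$ has a root in $\HH$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cube}]
Only Child Selections $\J\subseteq\J_1\cup\J_2$ contribute to $\chi_\W$. Such a $\J$ covers $\W$ if and only if it contains exactly one of any two adjacent edges. This means that $\J\cap\K_i$ equals $\J_1\cap\K_i$ or $\J_2\cap\K_i$, for every $i$. If $\K_i$ is a single edge, one of these two sets is empty and there is no restriction.

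The contributing Child Selections are thus exactly the $\J_I$, and $\rr[\J_I]=\rr[\J_1]\prod_{i\in I}t_i$. Varying one reactivity in $\K_i$ gives $t_i$ any positive value.
\end{proof}

\noindent\textbf{Proofs of Section \ref{positive} and of Theorems \ref{thm:pair} and \ref{thm:shape}}

\begin{proof}[Proof of Lemma \ref{edge}]
Discard the $P_i$ that vanish identically. Then $P_i(1)>0$ for all $i$. Let $\lambda_0\in\HH$ be a root of the sum. For $\tau\in[0,1]$, put $\lambda_\tau:=(1-\tau)\lambda_0+\tau\in\HH$, and let $Z_\tau\subset\mathbb C$ be the convex hull of the points $P_i(\lambda_\tau)$. We have $0\in Z_0$ and $0\notin Z_1$. The set of $\tau$ with $0\in Z_\tau$ is closed, so it has a maximum $\tau^*<1$.

For each $\tau>\tau^*$ there is $\zeta_\tau\in\mathbb C$ with $|\zeta_\tau|=1$ and $\RE(\zeta_\tau P_i(\lambda_\tau))>0$ for all $i$. Passing to a limit along a sequence $\tau\downarrow\tau^*$, we find $\zeta\ne0$ with $\RE(\zeta P_i(\lambda_{\tau^*}))\ge0$ for all $i$. A convex combination of the $P_i(\lambda_{\tau^*})$ that equals $0$ can then only involve points on the line $\RE(\zeta z)=0$. On a line, $0$ is a convex combination of at most two of these points. The corresponding combination of the $P_i$ vanishes at $\lambda_{\tau^*}\in\HH$. It is not identically zero, since it is positive at $1$.
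\end{proof}

\begin{proof}[Proof of Lemma \ref{two}]
Call a set of vertices $\W$ \emph{admissible} if $\chi_\W(\,\cdot\,;\rr)$ is unstable for some $\rr\ge0$ that vanishes outside $\U$. By Lemma \ref{rescale} and minimality, every such $\rr$ has support exactly $\U$. The empty set is admissible. By induction, it suffices to prove the following claim.

\emph{If $\W$ is admissible and the vertex $v\notin\W$ lies on $N\ge2$ edges of $\U$, then $N=2$ and $\W\cup\{v\}$ is admissible.}

Let $e_1,\dots,e_N$ be these edges, and let $\rr$ be a vector that shows the admissibility of $\W$. Write
\[
\chi_\W(\,\cdot\,;\rr)=P_0+P_1+\dots+P_N .
\]
Here $P_i$, for $i\ge1$, collects the terms with $e_i\in\J$, and $P_0$ collects the terms in which $\J$ does not cover $v$. Since $\U$ contains no bad Child Selection, all $P_i$ have nonnegative coefficients. Lemma \ref{edge} gives $y_0,\dots,y_N\ge0$, at most two of them nonzero, such that $P:=\sum_iy_iP_i$ is unstable.

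Suppose that $y_0>0$, and normalize $y_0=1$. Multiply the reactivity of $e_i$ by $y_i$, for $i=1,\dots,N$, and call the result $\tilde{\mathbf r}'$. Then $P=\chi_\W(\,\cdot\,;\tilde{\mathbf r}')$. But at least one of $y_1,\dots,y_N$ is zero, so the support of $\tilde{\mathbf r}'$ is not $\U$. This is a contradiction.

Hence $y_0=0$. With $\tilde{\mathbf r}'$ defined in the same way, we now have $P=\chi_{\W\cup\{v\}}(\,\cdot\,;\tilde{\mathbf r}')$. So $\W\cup\{v\}$ is admissible, and $\tilde{\mathbf r}'$ has support $\U$. Therefore $y_1,\dots,y_N$ are all positive, and $N=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
The union of an unstable pair is an unstable set, by Lemmas \ref{cube} and \ref{rescale}.

Conversely, let $\U$ be a minimal unstable set. If $\U$ contains a bad Child Selection $\J$, then $\U=\J$ by minimality, and $(\emptyset,\J)$ is an unstable pair by Remark \ref{single}. Otherwise Lemma \ref{two} applies. The components of $\U$ are then paths and cycles, and the cycles have even length because the reactant graph is bipartite. Coloring the edges of each component alternately, we write $\U$ as the union of a pair. This pair is unstable by Lemmas \ref{two} and \ref{cube}.

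The first statement of the theorem follows, since every unstable set contains a minimal one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By minimality, $\U$ contains no bad Child Selection. Take $\W$ and $\rr$ from Lemma \ref{two}, and write $\U=\J_1\cup\J_2$ as above. The set $\W$ is not empty, because $\U$ is not a Child Selection. The polynomial $\chi_\W(\,\cdot\,;\rr)$ is unstable and has nonnegative coefficients.

Suppose that a component $\K_i$ is a cycle, and let $i\notin I$. Then $\J_I$ and $\J_{I\cup\{i\}}$ involve the same species and the same reactions. Their matrices differ by a permutation of the columns, so their coefficients $\alpha$ agree up to sign. Both are nonnegative, hence they are equal. It follows that
\[
\chi_\W(\lambda;\rr)=\bigl(\rr[\J_1\cap\K_i]+\rr[\J_2\cap\K_i]\bigr)P(\lambda),
\]
where $P$ does not involve the reactivities of $\K_i$. Setting one of these reactivities to zero only multiplies $\chi_\W$ by a positive constant. By Lemma \ref{rescale}, this contradicts minimality. So all components are paths.

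A nonzero polynomial of degree at most two with nonnegative coefficients has no root in $\HH$. The highest and the lowest power of $\lambda$ in $\chi_\W$ therefore differ by at least three. In other words, there are $I$ and $I'$ with
\begin{equation}\label{gap}
\alpha_{\J_I}\ne0,\qquad\alpha_{\J_{I'}}\ne0,\qquad|\J_I|-|\J_{I'}|\ge3 .
\end{equation}
Switching between $\J_1$ and $\J_2$ along a path changes the number of edges by one if the path is odd, and not at all if it is even. So there are at least three odd paths. This proves statement 1.

In \eqref{gap} we have $|\J_I|\le\rho$, because $\alpha_{\J_I}$ is, up to sign, a nonzero minor of $S$. Hence $|\J_{I'}|\le\rho-3$. Since $\J_{I'}$ covers $\W$, this set contains at most $\rho-3$ species and at most $\rho-3$ reactions. This proves statement 2. As $\W\neq\emptyset$, we get $\rho\ge4$. Counting the edges of $\U$ at the species gives $|\U|\le M+\rho-3$, which proves statement 3.

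In rank at most three, every minimal unstable set is thus a Child Selection, that is, a $D$-unstable core.
\end{proof}

\noindent\textbf{Proofs of Section \ref{imaginary} and of Theorem \ref{thm:hopf}}

\begin{proof}[Proof of Lemma \ref{cara}]
Among all $\rr\ge0$ with $\chi(\lambda_0;\rr)=0$, choose one with minimal support. Suppose that a vertex lies on three edges of the support. No monomial in \eqref{expansion} contains two of these edges. So $\chi(\lambda_0;\rr)$ is an affine function $\mathbb R^3\to\mathbb C$ of the three reactivities, and it is constant along some line through the given point. This line leaves the positive octant. At a point where it does so, we obtain a solution with smaller support, which is a contradiction.

Hence the support consists of paths and even cycles. It is therefore the union of a pair.
\end{proof}

\begin{proof}[Proof of Lemma \ref{unfold}]
We first separate the eigenvalues $\lambda_1,\dots,\lambda_M$ of $G(\rr)$. Let
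\[
\Pi(\rr):=\prod(\lambda_i+\lambda_{i'}-\lambda_l-\lambda_{l'}),
\]
where the product runs over all ordered pairs of distinct multisets $\{i,i'\}$, $\{l,l'\}$ of indices. The product is symmetric in the eigenvalues, so it is a polynomial in $\rr$. It is not identically zero: using only the outflows we can obtain $G=-\operatorname{diag}(3,3^2,\dots,3^M)$, where $\Pi\ne0$.

Having a nonreal eigenvalue in $\HH$ is an open condition. We may thus assume that $\rr>0$ and $\Pi(\rr)\ne0$. Then all eigenvalues are simple, and two of them have the same real part only if they are conjugate. Let $\mu^*\pm i\omega$, with $\mu^*,\omega>0$, be the nonreal eigenvalues with the largest real part.

Next we construct the kinetics. Let $\bar x=(1,\dots,1)$, and let $\mathbf r>0$ satisfy $S\mathbf r=0$. For each edge $jm$, choose a smooth function $h_{jm}$ on $[0,\infty)$ with
\[
h_{jm}'>0,\qquad h_{jm}(0)=0,\qquad h_{jm}(1)=1,\qquad h_{jm}'(1)=r'_{jm}/r_j .
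\]
The second and third derivatives at $1$ can be prescribed arbitrarily. The rates $f_j(x):=r_j\prod_mh_{jm}(x_m)$, with the product over the reactants of $j$, are monotone chemical functions. They have the equilibrium $\bar x$, with Jacobian $G(\rr)$.

For $\mu>0$, add $\mu x_m$ to the outflow rate and $\mu$ to the inflow rate of every species $m$. The vector field becomes $g(x)-\mu(x-\bar x)$. Its Jacobian at $\bar x$ is $G(\rr)-\mu\,\mathrm{Id}$, so (H1) and (H2) hold at $\mu=\mu^*$.

For (H3), let $v$ and $w^*$ be right and left eigenvectors of $G(\rr)-\mu^*\mathrm{Id}$ for $i\omega$, with $w^*v=\sum_m\bar w_mv_m=1$. By \cite[Section 5.4]{Kuz04},
\[
\ell_1=\frac1{2\omega}\RE\bigl(w^*\,\partial_x^3g(\bar x)[v,v,\bar v]\bigr)+\ell ,
\]
where $\ell$ depends only on the first and second derivatives of the vector field at $\bar x$. Since $w^*v=1$, there is a species $m$ with $\RE(\bar w_mv_m)>0$. Increase the third derivative of its outflow rate at $1$ by $\tau$, keeping the lower derivatives fixed. This changes $\ell_1$ by
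\[
-\frac{\tau}{2\omega}\,|v_m|^2\,\RE(\bar w_mv_m).
\]
Hence $\ell_1<0$ for large $\tau$.

If there is no bad Child Selection, then $\chi$ has nonnegative coefficients, and $G(\rr)$ has no positive eigenvalue. In that case all eigenvalues other than $\mu^*\pm i\omega$ have real part less than $\mu^*$, and the bifurcation is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
At a Hopf bifurcation, $G(\rr)$ has an eigenvalue $i\omega\ne0$ for some $\rr>0$. Decreasing all outflow reactivities by a small $\delta>0$ moves this eigenvalue to $\delta+i\omega\in\HH$. Lemma \ref{cara} now gives the necessity in statement 1, and Lemma \ref{unfold} gives the sufficiency.

The same shift shows that a network with a Hopf bifurcation admits instability. By Theorem \ref{thm:pair}, it has an unstable pair. Conversely, an unstable pair gives an eigenvalue in $\HH$. In the absence of bad Child Selections this eigenvalue is nonreal, and Lemma \ref{unfold} gives a stable Hopf bifurcation. This proves statement 2.
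\end{proof}

\noindent\textbf{Proofs of Section \ref{examples}, of Theorem \ref{thm:sharp} and of Corollary \ref{cor:osc}}

Let $L$ be the tridiagonal $k\times k$ matrix with the entries
\[
L_{11}=p_1,\qquad L_{ii}=p_i+q_i,\qquad L_{i,i-1}=-p_{i-1},\qquad L_{i-1,i}=-q_i\qquad(2\le i\le k).
\]
Put $\Delta(\lambda):=\det(\lambda+L)$, and let $\Delta_1(\lambda)$ be the minor of $\lambda+L$ obtained by deleting the first row and column. Empty products and determinants are $1$. By Cramer's rule, the entries $(1,1)$ and $(1,k)$ of $(\lambda+L)^{-1}$ are
\[
h(\lambda):=\frac{\Delta_1(\lambda)}{\Delta(\lambda)},\qquad \eta(\lambda):=\frac{q_2\cdots q_k}{\Delta(\lambda)} .
\]

\begin{lemma}\label{chainlemma}
Let all $p_i,q_i\ge0$. Let $\lambda\ne0$ belong to the closed quadrant $\mathcal Q:=\{\RE z\ge0,\ \operatorname{Im}z\ge0\}$. Then $\Delta(\lambda)\ne0$, and:
\begin{enumerate}
\item $\lambda h(\lambda)\in\mathcal Q$;
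\item $|\eta(\lambda)|\le|h(\lambda)|$;
\item if one of $p_1,\dots,p_k,q_2,\dots,q_k$ is zero, then $|\lambda\eta(\lambda)|\le\RE(\lambda h(\lambda))$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tridiagonal determinant depends on the off-diagonal entries only through the products of opposite entries. So $\Delta$ and $\Delta_1$ do not change if we replace $L$ by the symmetric matrix $\tilde L$ of the quadratic form
\begin{equation}\label{form}
\sum_{i=1}^{k-1}\bigl(\sqrt{p_i}\,y_i-\sqrt{q_{i+1}}\,y_{i+1}\bigr)^2+p_ky_k^2 .
\end{equation}
This form is positive semidefinite. Hence the roots of $\Delta$ and $\Delta_1$ are real and nonpositive, and $\Delta(\lambda)\ne0$. By the spectral theorem,
\begin{equation}\label{partial}
h(\lambda)=\sum_l\frac{\gamma_l}{\lambda+\nu_l},\qquad\gamma_l\ge0,\quad\nu_l\ge0 .
\end{equation}
For $\nu\ge0$ we have
\begin{equation}\label{quadrant}
\frac{\lambda}{\lambda+\nu}=\frac{|\lambda|^2+\nu\lambda}{|\lambda+\nu|^2}\in\mathcal Q .
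\end{equation}
This proves statement 1.

Set $y_1=0$ in \eqref{form} and drop the last term. What remains is a sum of squares of $k-1$ triangular linear forms in $y_2,\dots,y_k$, and its determinant is $q_2\cdots q_k$. The determinant is monotone on positive semidefinite matrices, so
\begin{equation}\label{D1}
\Delta_1(0)\ge q_2\cdots q_k .
\end{equation}
Since $|\lambda+\nu|\ge\nu$ for $\nu\ge0$, we have $|\Delta_1(\lambda)|\ge\Delta_1(0)$. This proves statement 2.

Statement 3 follows from statement 1 if $q_2\cdots q_k=0$. So let $q_2\cdots q_k>0$, and let some $p_i$ be zero. The form \eqref{form} gives $\det\tilde L=p_1\cdots p_k=0$, while $\tilde L$ has rank at least $k-1$ by \eqref{D1}. Thus $\Delta(\lambda)=\lambda\Delta_0(\lambda)$, where all roots of the monic polynomial $\Delta_0$ are negative. The residue of $h$ at $0$ is $\Delta_1(0)/\Delta_0(0)$. By \eqref{partial}, \eqref{quadrant} and \eqref{D1},
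\[
\RE(\lambda h(\lambda))\ge\frac{\Delta_1(0)}{\Delta_0(0)}\ge\frac{q_2\cdots q_k}{|\Delta_0(\lambda)|}=|\lambda\eta(\lambda)| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
The spectrum is symmetric about the real axis, so it suffices to consider $\lambda\in\mathcal Q\setminus\{0\}$. Write a vector as $(u_A,u_B,u_C,\xi)$, with $\xi\in\mathbb C^k$, and let
\begin{equation}\label{phi}
\varphi:=d\,u_A+c\,u_C-q_1\xi_1
\end{equation}
be the linearized net rate of binding. The eigenvalue equations read
\[
(\lambda+a)u_A=-\varphi,\quad(\lambda+b)u_B=a\,u_A,\quad\lambda u_C=b\,u_B-\varphi,\quad(\lambda+L)\xi=\varphi\,\mathbf e_1+a\,u_A\,\mathbf e_k .
\]
They determine the vector from $\varphi$, so $\varphi\ne0$ for an eigenvector. Put $T_a:=a/(\lambda+a)$ and $T_b:=b/(\lambda+b)$, and note that $|T_a|<1$ and $|T_b|<1$. For $\varphi=1$ we get
\[
u_A=-\frac1{\lambda+a},\qquad u_C=-\frac{1+T_aT_b}{\lambda},\qquad\xi_1=h-T_a\eta .
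\]
We insert these values in \eqref{phi} and multiply by $\lambda$. It follows that $\lambda$ is an eigenvalue if and only if
\begin{equation}\label{char}
\lambda+\frac{d\lambda}{\lambda+a}+q_1\lambda h+c\,(1+T_aT_b)=q_1\lambda\eta\,T_a .
\end{equation}

\emph{Statement 1.} Assume first that $abc=0$. Then $cT_aT_b=0$. All terms on the left of \eqref{char} lie in $\mathcal Q$, by \eqref{quadrant} and Lemma \ref{chainlemma}(1). For $z,z'\in\mathcal Q$ we have $|z+z'|^2\ge|z|^2+|z'|^2$. Since $\lambda\ne0$, the modulus of the left side is strictly larger than $q_1|\lambda h|$. By Lemma \ref{chainlemma}(2), the modulus of the right side is at most $q_1|\lambda h|$. So \eqref{char} fails.

Assume next that $abc>0$ and that some $p_i$ or $q_i$ is zero. We have $\RE(c(1+T_aT_b))>0$. Hence the real part of the left side is strictly larger than $q_1\RE(\lambda h)$. The modulus of the right side is at most $q_1\RE(\lambda h)$. This is trivial if $q_1=0$, and it follows from Lemma \ref{chainlemma}(3) otherwise. So \eqref{char} fails again.

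\emph{Statement 2.} For $Q>0$, let $\sigma:=1+Q+\dots+Q^{k-1}$. The ratio $Q^k/\sigma$ takes all positive values, and we fix $Q$ with $Q^k=99\,\sigma$. Set
\[
a=1,\qquad b=\tfr{1}{10},\qquad c=\sigma,\qquad d=0,\qquad p_i=\varepsilon^{-1},\qquad q_i=Q\,\varepsilon^{-1}.
\]
Then $L=\varepsilon^{-1}L_0$, where $L_0$ is the matrix with $p_i=1$ and $q_i=Q$.

Adding the first $i$ rows, we see that $L_0\xi=\mathbf e_1$ is equivalent to $\xi_i-Q\xi_{i+1}=1$ for $i<k$, together with $\xi_k=1$. This gives $\xi_1=\sigma$. In the same way, $L_0\xi=\mathbf e_k$ gives $\xi_1=Q^{k-1}$. As $\varepsilon\to0$, we therefore have
\[
q_1h\to Q\sigma=\sigma-1+Q^k,\qquad q_1\eta\to Q^k,
\]
locally uniformly in $\lambda$. The difference of the two sides of \eqref{char} tends to
\[
\sigma\Bigl(\lambda+\frac{99\lambda^2}{\lambda+1}+1+T_aT_b\Bigr)=\frac{\sigma\,\bigl(100\lambda^3+12\lambda^2+\frac65\lambda+\frac15\bigr)}{(\lambda+1)(\lambda+\frac1{10})} .
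\]
The numerator is $\sigma$ times the cubic \eqref{cubic}, which has a root in the interior of $\mathcal Q$. By Hurwitz's theorem, \eqref{char} has a solution in $\HH$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $\Gam_k$ with $k=M-3$. Statement 1 holds by inspection.

The columns of $S$ span the directions of $A$, from the inflow, and of $X_k$, from the outflow. Going along the chain we obtain all $X_i$, then $C$, and finally $B$. So the rank is $M$.

Give the rate $2$ to the inflow, to the outflow and to every reaction of the chain that points to the right. Give the rate $1$ to all other reactions. This is a positive kernel vector of $S$, so the network is consistent.

By Proposition \ref{chain}, a set of edges is unstable if and only if it contains $\U_k$. This proves statement 2. No Child Selection contains $\U_k$, because $p_1$ and $q_1$ share the vertex $X_1$. Hence there is no $D$-unstable core.
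\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:osc}]
Let $\J$ be a Child Selection of the fully open network, and let $D$ be a positive diagonal matrix. If the child of a species $m$ is its outflow, then the corresponding column of $S[\J]D$ is $-D_{mm}\mathbf e_m$. It contributes the eigenvalue $-D_{mm}<0$, and the other eigenvalues come from $\J$ with this edge removed.

Removing all such edges leaves a Child Selection of $\Gam_k$, which misses $p_1$ or $q_1$. By Proposition \ref{chain}(1), all nonzero eigenvalues of $S[\J]D$ have negative real part. In particular, no Child Selection is bad.

The unstable pair of $\Gam_k$ remains unstable in the larger network, by Remark \ref{single}. Theorem \ref{thm:hopf}(2) gives a stable Hopf bifurcation, and hence an asymptotically stable periodic orbit.
\end{proof}

\end{document}
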